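\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks, linkcolor = blue, citecolor = blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vol}{\textup{vol}}
\newcommand{\Ric}{\textup{Ric}}
\newcommand{\Rm}{\textup{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pr}{\textup{pr}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Sharp weighted scalar curvature rigidity]{Sharp weighted scalar curvature rigidity for products of spheres and tori}
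\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal weight condition in Llarull-type rigidity for $S^{n-m}\times\T^m$. Let $(M^n,g)$ be closed and oriented, $n\ge3$, with a map of non-zero degree to $S^{n-m}\times\T^m$ whose spherical part is 1-Lipschitz. If $-\Delta_M\psi-\tfrac{n-2}{2(n-1)}|D_M\psi|^2+\tfrac12\big(R_M-(n-m)(n-m-1)\big)\ge0$ for some $\psi$, then $M$ is the product of the unit sphere and a flat torus. The statement is false for every smaller coefficient of $|D_M\psi|^2$. We deduce it from a conformally invariant rigidity theorem, which assumes no Lipschitz bound and allows any symmetric space of compact type in place of the sphere. Neither statement assumes that $M$ is spin. The proof contracts the map by a sequence of graph deformations with a sharp loss of scalar curvature.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

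The comparison theory of scalar curvature has two model statements. By the work of Schoen--Yau \cite{SY79,SY17} and Gromov--Lawson \cite{GL}, a metric of non-negative scalar curvature on a torus is flat. By Llarull's theorem \cite{Llarull}, if $M^n$ is a closed spin manifold with $n\ge3$ and $R_M\ge n(n-1)$, then every area non-increasing map of non-zero degree from $M$ to the unit sphere is an isometry.

Chow \cite{Chow} proved a rigidity theorem which combines the two. He considered closed spin manifolds of dimension $3\le n\le7$ with a map of non-zero degree to $S^{n-m}\times\T^m$ whose spherical part is area non-increasing (1-Lipschitz if $n-m=2$). He showed that $M$ is isometrically covered by $S^{n-m}\times\mathbb{R}^m$ as soon as some function $\psi$ satisfies
\begin{equation}\label{eq:weight}
-\Delta_M\psi-\frac a2|D_M\psi|^2+\frac12\Big(R_M-(n-m)(n-m-1)\Big)\ge0
\end{equation}
with $a=1$. Weighted and spectral forms of Llarull's theorem are also studied in \cite{CPW,ZZ}. Using the Dirac operator, Riedler--Tony \cite{RT} and Lockman--Zeidler \cite{LZ} proved unweighted versions for more general products. Wang--Wang--Xie--Zhu \cite{WWXZ} removed the spin condition from Llarull's theorem for 1-Lipschitz maps, and from its scale-invariant form due to Listing \cite{Listing}. Building on this and on the singular dimension descent of Bi--Zhu \cite{BZ}, G.~Zhu \cite{Zhu} proved Chow's theorem for 1-Lipschitz maps in all dimensions and without the spin condition, again with $a=1$.

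For $a>0$, the substitution $\phi=e^{a\psi/2}$ shows that \eqref{eq:weight} has a solution if and only if the lowest eigenvalue of $-\frac4a\Delta_M+R_M$ is at least $(n-m)(n-m-1)$. The condition becomes weaker as $a$ decreases. In this paper we show that rigidity holds exactly for $a\ge\frac{n-2}{n-1}$. Below, $|df|$ denotes the Hilbert--Schmidt norm.

\begin{maintheorem}\label{thm:A}
Let $n\ge3$ and $0\le m\le n-2$. Let $(M^n,g)$ be a closed, connected, oriented Riemannian manifold, and let $\psi$ be a smooth function on $M$ such that
\[
-\Delta_M\psi-\frac{n-2}{2(n-1)}|D_M\psi|^2+\frac12\Big(R_M-(n-m)(n-m-1)\Big)\ge0 .
\]
Let $\Phi:M\to S^{n-m}\times\T^m$ be a smooth map of non-zero degree, and put $f=\pr_{S^{n-m}}\circ\Phi$. Assume one of the following:
\begin{enumerate}[(i)]
\item $|df|^2\le n-m$, which holds in particular if $f$ is 1-Lipschitz;
\item $M$ is spin, $n-m\ge3$, and $f$ is area non-increasing.
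\end{enumerate}
Then $\psi$ is constant, $(M,g)$ is the Riemannian product of the unit sphere $S^{n-m}$ and a flat torus, and $f$ is the projection.
\end{maintheorem}

For $m=0$ and 1-Lipschitz $f$, this follows from Listing's form of Llarull's theorem \cite{Listing,WWXZ} by a conformal change. Case (ii) reduces to case (i) by the same change and Llarull's estimate. The main work lies in case (i), which we derive from a more general theorem.

Let $f:M^n\to N^k$ be a smooth map between closed, connected, oriented manifolds. We say that $f$ has \emph{essential fibers} if a regular fiber of $f$ represents a non-zero class in $H_{n-k}(B\pi_1(M);\Q)$. This depends only on the homotopy class of $f$. It holds if $f$ is the first component of a map $M\to N\times Y$ of non-zero degree, where $Y$ is a torus, an aspherical manifold, or any rationally essential manifold.

\begin{maintheorem}\label{thm:B}
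Let $(N,g_N)$ be a simply connected symmetric space of compact type. Let $(M^n,g)$ be a closed, connected, oriented Riemannian manifold with $n\ge3$, and let $f:M\to N$ be a smooth map with essential fibers. Suppose that $\psi\in C^\infty(M)$ satisfies
\begin{equation}\label{eq:B}
R_M-2\Delta_M\psi-\frac{n-2}{n-1}|D_M\psi|^2\ \ge\ \tr_g f^*\Ric_N .
\end{equation}
Then equality holds in \eqref{eq:B}, the manifold $(M,e^{2\psi/(n-1)}g)$ is a Riemannian product $(N,g_N')\times Z$, and $f$ is the projection. Here $Z$ is a closed flat manifold, and $g_N'$ is obtained from $g_N$ by rescaling the irreducible factors.

In particular, if $f$ is 1-Lipschitz and the left side of \eqref{eq:B} is at least $R_N$, then $\psi$ is constant and $(M,g)=(N,g_N)\times Z$.
\end{maintheorem}

The solvability of \eqref{eq:B} depends only on the conformal class of $g$, and every model in the conclusion gives equality. For symmetric targets, the last assertion also removes from \cite[Corollary B]{RT} the assumptions on spin structures, on the Euler characteristic and on the strong Novikov conjecture. For this generality we rely on the recent theorem that rationally essential manifolds carry no metric of positive scalar curvature \cite{OAI}. Theorem \ref{thm:A} needs only the special case of manifolds with a map of non-zero degree to a torus \cite{SY17,BZ}.

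Below the threshold, the weight condition is no constraint at all.

\begin{maintheorem}\label{thm:C}
Let $(M^n,g_0)$ be a closed, connected Riemannian manifold with $n\ge3$. Let $a<\frac{n-2}{n-1}$, $\Lambda>0$ and $\delta>0$. Then there are a conformal metric $g$ with $g_0\le g\le(1+\delta)g_0$ and a smooth function $\psi$ such that
\[
R_g-2\Delta_g\psi-a|D_g\psi|^2\ge\Lambda .
\]
\end{maintheorem}

Thus for $a<\frac{n-2}{n-1}$ even the torus $\T^n$ has a metric which satisfies \eqref{eq:weight} and admits a 1-Lipschitz map of degree one to $S^{n-m}\times\T^m$. Flexibility beyond the conformal coefficient is familiar from \cite{BD,LM}; we include a short proof because we need $g\ge g_0$.

Our approach does not slice $M$. We fix a measure on $M$ and enlarge the metric repeatedly, one Killing field of $N$ at a time, while moving $f$ along that field. This makes $f$ as contracting as we like, and the total loss of weighted scalar curvature exceeds $\tr_gf^*\Ric_N$ by an arbitrarily small amount (Theorem \ref{thm:contract}). A gluing construction then produces a closed, rationally essential manifold of dimension $n+4$, which has positive scalar curvature if \eqref{eq:B} is strict. The equality case follows from a first variation argument in the manner of \cite{KW} and the Bochner formula.

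Several ingredients have a history. The curvature identity for graphs is a form of the Schoen--Yau identity for Jang's equation \cite{SY81}. Iterated graph deformations with reciprocal weights are used in \cite{OAI} to shorten real-valued functions, with a loss that is small at large scales. The new point here is the sharp loss for a positively curved target. Our monotone quantity is a logarithmic variant of the one in the flows of List and M\"uller \cite{List,Muller}, and keeping the measure fixed goes back to Perelman \cite{Perelman}. The tangent barrier and the use of a torical band inside the target are due to Gromov \cite{Gro18,Gro19}.

\begin{remark}
We are not able to remove the spin condition from case (ii) of Theorem~\ref{thm:A}. Our estimate involves $|df|^2$, which an area bound does not control. Case (i) does cover area non-increasing maps with Lipschitz constant at most $\sqrt{n-m-1}$.
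\end{remark}

\section{Weighted graph deformations}\label{sec:graph}

In this section we construct the elementary step of the deformation and estimate its effect on curvature. Let $(M^n,g)$ be closed, and let $\mu=e^\psi d\vol_g$ be a smooth positive measure. We write
\[
R_\mu(g)=R_g-2\Delta_g\psi-|D_g\psi|^2,\qquad \Div_\mu X=\Div_gX+X(\psi).
\]
When $g$ changes and $\mu$ is fixed, the function $\psi$ changes accordingly. Note that $R_\mu(cg)=c^{-1}R_\mu(g)$ for constants $c>0$. For a 2-form we set $|\omega|^2=\sum_{i,j}\omega(e_i,e_j)^2$. If $n\ge3$, the metric $\hat g=e^{2\psi/(n-1)}g$ satisfies
\begin{equation}\label{eq:conformal}
R_{\hat g}=e^{-2\psi/(n-1)}\Big(R_g-2\Delta_g\psi-\frac{n-2}{n-1}|D_g\psi|^2\Big).
\end{equation}
In particular, $R_\mu(g)>0$ implies $R_{\hat g}>0$.

To a 1-form $\theta$ on $M$ we associate
\[
g'=g+\theta^2,\qquad W=\sqrt{1+|\theta|^2},\qquad \nu=W^{-1}\theta^\sharp,\qquad H=\Div_\mu\nu .
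\]
Norms and duals are taken with respect to $g$. We have $\det g'/\det g=W^2$.

\begin{lemma}[cf.\ \cite{SY81,OAI}]\label{lem:identity}
We have
\begin{equation}\label{eq:identity}
R_\mu(g')\ge R_\mu(g)+2\nu(H)+H^2-\frac14|d\theta|^2 .
\end{equation}
Moreover, let $\bar g=g+(dt+\theta)^2$ on $M\times\mathbb{R}$, and put $B(\theta)=\sup|\Ric_{\bar g}-D^2_{\bar g}\psi|_{\bar g}$. Then $\nu(H)\le B(\theta)$ at every maximum point of $W$. The number $B(\theta)$ does not change when an exact form is added to $\theta$.
\end{lemma}

\begin{proof}
The projection $(M\times\mathbb{R},\bar g)\to(M,g)$ is a Riemannian submersion with geodesic fibers. By O'Neill's formula, the measure $\bar\mu=\mu\times dt=e^\psi d\vol_{\bar g}$ satisfies
\begin{equation}\label{eq:KK}
R_{\bar\mu}(\bar g)=R_\mu(g)-\frac14|d\theta|^2 .
\end{equation}
The level sets of $t$ have induced metric $g'$ and lapse $\phi=|dt|_{\bar g}^{-1}=W^{-1}$. Their unit normal is $\n=W^{-1}\partial_t-\nu^{\rm hor}$, where $\nu^{\rm hor}$ is the horizontal lift. It is invariant under translation in $t$, so the weighted mean curvature is $\Div_{\bar\mu}\n=-H$. Its normal derivative is $\n(-H)=\nu(H)$.

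Let $A$ be the second fundamental form, and let primes refer to $g'$. The variation formula for the weighted mean curvature gives
\begin{equation}\label{eq:jacobi}
\nu(H)=-\phi^{-1}\big(\Delta'\phi+\langle D'\psi,D'\phi\rangle\big)-|A|^2-(\Ric_{\bar g}-D_{\bar g}^2\psi)(\n,\n).
\end{equation}
The Gauss equation and the identity $\Delta_{\bar g}\psi=\Delta'\psi+D^2_{\bar g}\psi(\n,\n)+(\tr A)\,\n(\psi)$ give
\[
R_{\bar\mu}(\bar g)=R_{g'}-2\Delta'\psi-|D'\psi|^2+2(\Ric_{\bar g}-D_{\bar g}^2\psi)(\n,\n)+|A|^2-H^2 .
\]
Since $\mu=e^{\psi}\phi\,d\vol_{g'}$, we also have
\[
R_\mu(g')=R_{g'}-2\Delta'\psi-|D'\psi|^2-2\phi^{-1}\big(\Delta'\phi+\langle D'\psi,D'\phi\rangle\big)+|D'\log\phi|^2 .
\]
Combining the last three identities, we obtain
\[
R_\mu(g')=R_{\bar\mu}(\bar g)+2\nu(H)+H^2+|A|^2+|D'\log\phi|^2 .
\]
Together with \eqref{eq:KK}, this proves \eqref{eq:identity}.

At a maximum point of $W$ we have $D'\phi=0$ and $\Delta'\phi\ge0$, so \eqref{eq:jacobi} gives $\nu(H)\le B(\theta)$. Finally, adding $du$ to $\theta$ replaces $\bar g$ by its pull-back under $(x,t)\mapsto(x,t+u(x))$, and this map preserves $\psi$.
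\end{proof}

If $\theta=\beta+\zeta$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:convex}
\zeta(\nu)=W-\frac{1+\langle\theta,\beta\rangle}{W}\ge W-\sqrt{1+|\beta|^2}.
\end{equation}

\begin{proposition}\label{prop:step}
Let $c>0$, and let $\beta$ be a smooth 1-form with $|\beta|\le c$. There is a smooth function $w:M\to(-\frac\pi2,\frac\pi2)$ such that the metric $g'=g+(\beta+c\,dw)^2$ satisfies
\begin{equation}\label{eq:step}
R_\mu(g')\ge R_\mu(g)+\log\frac{\det g'}{\det g}-|\beta|^2-\frac14|d\beta|^2 .
\end{equation}
\end{proposition}

\begin{proof}
We solve the equation
\begin{equation}\label{eq:pde}
H=c\tan w,\qquad\text{where }\ \theta=\tau\beta+\zeta,\quad \zeta=c\,dw,
\end{equation}
by continuity in $\tau\in[0,1]$. For $\tau=0$ we take $w=0$. The linearized operator has the form $v\mapsto c\Div_\mu(\mathcal A\,Dv)-c\,v\sec^2w$ with $\mathcal A$ positive definite. It is invertible, so the set of solvable $\tau$ is open.

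For closedness we need estimates independent of $\tau$. At a maximum point of $w$ we have $dw=0$ and $D^2w\le0$. There $H$ is at most its value for the form $\tau\beta$, which is bounded. The same argument applies at a minimum, so $|\tan w|\le C$. At a maximum point of $W$, Lemma \ref{lem:identity} gives $\zeta(\nu)\sec^2w=\nu(H)\le B(\tau\beta)$. Hence $\zeta(\nu)\le B(\tau\beta)$ at that point, and \eqref{eq:convex} bounds $W$. Thus $w$ is bounded in $C^1$ and stays away from $\pm\frac\pi2$. The H\"older estimate for the gradient and Schauder theory \cite[Chapters 13 and 6]{GT} bound all higher derivatives. So \eqref{eq:pde} has a smooth solution for $\tau=1$.

For this solution, \eqref{eq:convex} gives
\[
2\zeta(\nu)\ge2(W-1)-|\beta|^2\ge\log W^2-|\beta|^2\ge-c^2 .
\]
Therefore
\[
2\nu(H)+H^2=2\zeta(\nu)+\big(2\zeta(\nu)+c^2\big)\tan^2w\ge\log W^2-|\beta|^2 .
\]
Since $d\theta=d\beta$, the claim follows from \eqref{eq:identity}.
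\end{proof}

\section{Contracting a map to a symmetric space}\label{sec:contract}

From now on, $(N^k,g_N)$ is a simply connected symmetric space of compact type. In particular $k\ge2$. The goal of this section is the following theorem, which involves no topological assumption.

\begin{theorem}\label{thm:contract}
Let $(M^n,g)$ be closed, let $\mu$ be a smooth positive measure on $M$, and let $f:M\to N$ be smooth. For every $\delta>0$ there are a metric $g'\ge g$ and a smooth map $f'$ homotopic to $f$ such that $f':(M,g')\to(N,g_N)$ is $\delta$-Lipschitz and
\[
R_\mu(g')\ge R_\mu(g)-\tr_gf^*\Ric_N-\delta\qquad\text{on }M.
\]
\end{theorem}

Fix $\eta\in[0,\frac12]$ and equip $N$ with the metric $h=(1-\eta)^{-1}\Ric_N$. It is a symmetric metric with the same connection as $g_N$. It has non-negative sectional curvature, and $\Ric_h=(1-\eta)h$. Let $G$ be the identity component of the isometry group. The metric $h$ is induced by a negative multiple of the Killing form of $\mathfrak g$; see \cite[Chapter 7]{Besse}. Let $X_1,\dots,X_\ell$ be an orthonormal basis of $\mathfrak g$ for this inner product. Let $K_i$ be the corresponding Killing fields, and put $\alpha_i=h(K_i,\cdot)$. For a round sphere these are, up to a common factor, the rotations in the coordinate planes.

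\begin{lemma}\label{lem:killing}
We have $\sum_i\alpha_i^2=h$ and $|K_i|\le1$. If $L$ is a linear map from a Euclidean space with orthonormal basis $(e_p)$ to $T_yN$, then
\begin{equation}\label{eq:killing}
\frac14\sum_i|L^*d\alpha_i|^2=\sum_{p,q}\Rm_h(Le_p,Le_q,Le_q,Le_p)\le(1-\eta)|L^*h|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition at $y$, and identify $T_yN$ with $\mathfrak p$. Then $K_i(y)$ is the orthogonal projection of $X_i$ to $\mathfrak p$. This gives the first two claims. For $u,v\in\mathfrak p$ we have $d\alpha_i(u,v)=2h(D_uK_i,v)=\pm2\langle X_i,[u,v]\rangle$. Hence $\frac14\sum_id\alpha_i(u,v)^2=|[u,v]|^2=\Rm_h(u,v,v,u)$, which is the equality in \eqref{eq:killing}.

Choose an orthonormal eigenbasis of $LL^*$, with eigenvalues $x_p$. Let $\kappa_{pq}\ge0$ be the sectional curvatures of its coordinate planes. The middle term of \eqref{eq:killing} is
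\[
\sum_{p\ne q}\kappa_{pq}x_px_q\le\sum_px_p^2\sum_{q\ne p}\kappa_{pq}=(1-\eta)\sum_px_p^2 .\qedhere
\]
\end{proof}

For the rest of this section we assume $\eta>0$. We call a triple $(g,f,s)$ with $s>0$ \emph{admissible} if $g-sf^*h$ is positive definite. For such a triple we define the functions
\[
\mathcal L(g,f,s)=\log\frac{\det g}{\det(g-sf^*h)},\qquad
\mathcal S(g,f,s)=R_\mu(g)-\frac1s\,\mathcal L(g,f,s).
\]
Then $\mathcal L\ge s\tr_gf^*h\ge0$, and $s^{-1}\mathcal L\to\tr_gf^*h$ uniformly as $s\to0$. The next proposition increases $s$ at first order and loses only at second order in $\mathcal S$. It is essential that its constants are independent of the geometry of $M$.

\begin{proposition}\label{prop:sweep}
There are constants $\eps_0\in(0,1)$ and $C_0>0$, depending only on $n$, $N$ and $\eta$, with the following property. Let $0<\eps\le\eps_0$, and let $(g,f,s)$ be admissible. Then there is an admissible triple $(g',f',(1+\eta\eps)s)$ such that $g'\ge g$, the map $f'$ is homotopic to $f$, and
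\[
\mathcal S\big(g',f',(1+\eta\eps)s\big)\ge\mathcal S(g,f,s)-\frac{C_0\eps^2}{s}.
\]
\end{proposition}

\begin{proof}
Replacing $g$ by $g/s$, we may assume $s=1$. All constants in the proof depend only on $n$, $N$ and $\eta$, and $\eps$ is small in terms of them.

\medskip\noindent\emph{Step 1: the construction.}
Put $(g_1,f_1)=(g,f)$. Suppose that $(g_i,f_i)$ has been defined and that $\tilde g_i=g_i-f_i^*h$ is positive definite. The form $\beta_i=\sqrt\eps\,f_i^*\alpha_i$ then satisfies $|\beta_i|_{g_i}\le\sqrt\eps$. Proposition \ref{prop:step}, applied to $g_i$ with $c=\sqrt\eps$, provides a function $w_i$ with $|w_i|<\frac\pi2$. We set
\[
\zeta_i=\sqrt\eps\,dw_i,\qquad g_{i+1}=g_i+(\beta_i+\zeta_i)^2,\qquad f_{i+1}(x)=\exp\big(\eps w_i(x)X_i\big)\cdot f_i(x).
\]
Clearly $f_{i+1}$ is homotopic to $f_i$. Its differential is
\begin{equation}\label{eq:df}
df_{i+1}=\exp(\eps w_iX_i)_*\big(df_i+\sqrt\eps\,\zeta_i\otimes K_i\big).
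\end{equation}
Hence $f_{i+1}^*h=f_i^*h+2\beta_i\zeta_i+\eps|K_i|^2\zeta_i^2$. The mixed term is the same as in $g_{i+1}$, so
\begin{equation}\label{eq:tilde}
\tilde g_{i+1}=\tilde g_i+\beta_i^2+\big(1-\eps|K_i|^2\big)\zeta_i^2 .
\end{equation}
Thus $\tilde g_{i+1}$ is positive definite and the construction continues. Define
\[
(g',f')=(g_{\ell+1},f_{\ell+1}),\qquad P=f^*h,\qquad P'=f'^*h,\qquad Z=\sum_i\zeta_i^2,
\]
and put $\tilde g=g-P$ and $\tilde g'=g'-(1+\eta\eps)P'$. Summing \eqref{eq:step}, we obtain
\begin{equation}\label{eq:sum}
R_\mu(g')\ge R_\mu(g)+\log\frac{\det g'}{\det g}-\mathcal E,\qquad
\mathcal E=\sum_i\Big(|\beta_i|_{g_i}^2+\frac14|d\beta_i|_{g_i}^2\Big).
\end{equation}
Since $d\beta_i=\sqrt\eps\,f_i^*d\alpha_i$ and $f_i^*h\le g_i$, we have $\mathcal E\le C_1\eps$.

\medskip\noindent\emph{Step 2: admissibility.}
From now on we work at a fixed point $x\in M$. Let
\[
\gamma_i=\exp(\eps w_{i-1}(x)X_{i-1})\cdots\exp(\eps w_1(x)X_1),\qquad L_i=(\gamma_i)_*^{-1}\circ df_i:T_xM\to T_{f(x)}N .
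\]
By \eqref{eq:df}, every $\xi\in T_xM$ satisfies
\begin{equation}\label{eq:L}
|L_i\xi-df(\xi)|^2\le\ell\,\eps\,Z(\xi,\xi).
\end{equation}
At $x$ we have
\[
f_i^*h=L_i^*h,\qquad f_i^*\alpha_i=L_i^*\gamma_i^*\alpha_i,\qquad f_i^*d\alpha_i=L_i^*\gamma_i^*d\alpha_i .
\]
Because $|w_j|<\frac\pi2$, the element $\gamma_i$ is within distance $C\eps$ of the identity. Hence
\begin{equation}\label{eq:gamma}
|\gamma_i^*\alpha_i-\alpha_i|+|\gamma_i^*d\alpha_i-d\alpha_i|\le C\eps .
\end{equation}
We combine \eqref{eq:L} and \eqref{eq:gamma} with $\sum_i\alpha_i^2=h$, and estimate the cross terms by $2\sqrt{P(\xi,\xi)}\sqrt{\eps Z(\xi,\xi)}\le(\eps P+Z)(\xi,\xi)$. This gives
\begin{equation}\label{eq:compare}
\Big|\sum_i\big(f_i^*\alpha_i(\xi)\big)^2-P(\xi,\xi)\Big|+\big|P'(\xi,\xi)-P(\xi,\xi)\big|\le C(\eps P+Z)(\xi,\xi).
\end{equation}
Therefore \eqref{eq:tilde} yields
\begin{equation}\label{eq:admissible}
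\tilde g'\ \ge\ \tilde g+\eps\sum_i(f_i^*\alpha_i)^2+(1-\eps)Z-\eta\eps P'\ \ge\ \tilde g+bP+\frac12Z,
\end{equation}
where $b=(1-\eta)\eps-C\eps^2>0$. In particular, $(g',f',1+\eta\eps)$ is admissible.

\medskip\noindent\emph{Step 3: the change of $\mathcal S$.}
Let $\mathcal L'$ and $\mathcal S'$ belong to the new triple. Since $\mathcal L'\ge(1+\eta\eps)\tr_{g'}P'$,
\[
\mathcal S'=R_\mu(g')-\mathcal L'+\frac{\eta\eps}{1+\eta\eps}\mathcal L'\ge R_\mu(g')-\mathcal L'+\eta\eps\tr_{g'}P' .
\]
When we insert \eqref{eq:sum}, the terms $\log\det g'$ cancel, and we find
\begin{equation}\label{eq:change}
\mathcal S'-\mathcal S\ge\log\frac{\det\tilde g'}{\det\tilde g}+\eta\eps\tr_{g'}P'-\mathcal E .
\end{equation}

Suppose first that $\tr_gZ\ge4C_1\eps$ at $x$. Using \eqref{eq:admissible} and $\tilde g\le g$, we get
\[
\log\frac{\det\tilde g'}{\det\tilde g}\ge\log\Big(1+\frac12\tr_gZ\Big)\ge C_1\eps\ge\mathcal E .
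\]
So $\mathcal S'\ge\mathcal S$ at $x$.

Suppose next that $\tr_gZ<4C_1\eps$ at $x$. We take all norms with respect to $g$, and recall that $P\le g$. By \eqref{eq:L} and \eqref{eq:compare}, we have $|L_i-df|\le C\eps$ and $|P'-P|\le C\eps$. Also $|\beta_i+\zeta_i|^2\le C\eps$, so $g\le g_i\le(1+C\eps)g$ for all $i$. Consequently
\[
\tr_{g'}P'\ge\tr P-C\eps .
\]
Moreover, \eqref{eq:gamma} and Lemma \ref{lem:killing} give
\[
\mathcal E\le\eps\sum_i\Big(|f^*\alpha_i|^2+\frac14|f^*d\alpha_i|^2\Big)+C\eps^2\le\eps\tr P+(1-\eta)\eps|P|^2+C\eps^2 .
\]
Let $x_1,\dots,x_n\in[0,1)$ be the eigenvalues of $P$. By \eqref{eq:admissible},
\begin{align*}
\log\frac{\det\tilde g'}{\det\tilde g}&\ge\sum_p\log\Big(1+\frac{bx_p}{1-x_p}\Big)\ge\sum_p\log\big(1+b(x_p+x_p^2)\big)\\
&\ge(1-\eta)\eps\big(\tr P+|P|^2\big)-C\eps^2 .
\end{align*}
We insert these three estimates into \eqref{eq:change}. All terms of order $\eps$ cancel, and we obtain $\mathcal S'-\mathcal S\ge-C_0\eps^2$.
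\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contract}]
Choose first $\eta>0$ and then $s_0>0$ so small that $(g,f,s_0)$ is admissible and
\[
\mathcal S(g,f,s_0)\ge R_\mu(g)-\tr_gf^*\Ric_N-\frac\delta2 .
\]
Choose $\eps\le\eps_0$ with $2C_0\eps/(\eta s_0)\le\delta/2$. Iterating Proposition \ref{prop:sweep}, we obtain admissible triples $(g^{(j)},f^{(j)},s_j)$ with $s_j=(1+\eta\eps)^js_0$. The total loss is at most
\[
\sum_{j\ge0}\frac{C_0\eps^2}{s_j}=\frac{C_0\eps(1+\eta\eps)}{\eta s_0}\le\frac\delta2 .
\]
Hence for every $j$,
\[
R_\mu(g^{(j)})\ge\mathcal S(g^{(j)},f^{(j)},s_j)\ge R_\mu(g)-\tr_gf^*\Ric_N-\delta .
\]
Finally, $(f^{(j)})^*h\le s_j^{-1}g^{(j)}$ and $s_j\to\infty$. So $f^{(j)}$ is $\delta$-Lipschitz for large $j$.
\end{proof}

\section{From contracting maps to closed manifolds}\label{sec:closing}

In this section we turn a strongly contracting map into a closed manifold of positive scalar curvature which remembers the fiber of the map. We begin with two lemmas.

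\begin{lemma}\label{lem:family}
Let $(V,g,\mu)$ be a weighted manifold. Let $\sigma_x$, $x\in V$, be a smooth family of metrics on a manifold $Q$, and let $\rho$ be a smooth positive measure on $Q$. Then on $V\times Q$,
\[
R_{\mu\times\rho}(g+\sigma_x)=R_\mu(g)+R_\rho(\sigma_x)-\frac14|d_x\sigma|^2 .
\]
\end{lemma}

\begin{proof}
Write $\mu=e^\psi d\vol_g$ and $d\vol_{\sigma_x}=e^u\rho$. The scalar curvature of $g+\sigma_x$ is
\[
R_g+R_{\sigma}-2\Delta_gu-|D_gu|^2-\frac14|d_x\sigma|^2,
\]
and its Laplacian is $\Delta_g+\langle D_gu,D_g\,\cdot\,\rangle+\Delta_{\sigma}$. The measure $\mu\times\rho$ has weight $\psi-u$. Substituting in the definition, all horizontal derivatives of $u$ cancel.
\end{proof}

\begin{lemma}\label{lem:torus}
There is a decomposition $\T^5=U_-\cup_QU_+$ along a closed hypersurface $Q$ with the following property. Both $U_\pm$ carry metrics $\hat\sigma_\pm$ of positive scalar curvature which are products near $Q$, and the induced metrics $\sigma_\pm$ on $Q$ have the same volume form $\rho$.
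\end{lemma}

\begin{proof}
Take a handle decomposition of $\T^5$ with a single $0$-handle. Let $U_-$ be the union of the handles of index at most $2$, and let $U_+$ be the closure of its complement. Then $Q$ is connected. Each $U_\pm$ is built from discs by attaching handles of index $1$ and $2$, which change the boundary by surgeries of codimension at least $3$. A disc has a metric of positive scalar curvature which is a product near the boundary. By Gajer's theorem \cite{Gajer}, such a metric extends over the trace of a surgery of codimension at least $3$, with the same properties. This gives $\hat\sigma_\pm$.

Rescale $\hat\sigma_+$ so that $\sigma_+$ and $\sigma_-$ have the same total volume. By Moser's theorem \cite{Moser}, their volume forms are related by a diffeomorphism of $Q$ isotopic to the identity. Extend it to a diffeomorphism of $U_+$ which is a product near $Q$, and pull back $\hat\sigma_+$.
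\end{proof}

\begin{proposition}\label{prop:closing}
For every $\delta>0$ there is $\eps>0$, depending only on $\delta$ and $N$, with the following property. Let $(M^n,g,\mu)$ be closed and oriented with $R_\mu(g)\ge\delta$, and let $f:M\to N^k$ be smooth and $\eps$-Lipschitz. Then there are a closed oriented manifold $X^{n+4}$ of positive scalar curvature and a continuous map $\Psi:X\to M\times\T^{k+4}$ such that
\begin{equation}\label{eq:pairing}
\big\langle\Psi^*(c\times\omega),[X]\big\rangle=\pm\big\langle c,[f^{-1}(y)]\big\rangle\qquad\text{for all }c\in H^{n-k}(M;\Q).
\end{equation}
Here $\omega$ is the orientation class of $\T^{k+4}$, and $y$ is a regular value of $f$.
\end{proposition}

\begin{proof}
Fix an embedding of $\T^{k-1}\times[-3,3]$ into a coordinate ball of $N$. Over this set write $f=(\vartheta,v)$, so that $|dv|\le C(N)\eps$. Choose regular values $t_-\in(-3,-2)$ and $t_+\in(2,3)$ of $v$. Put $V=v^{-1}([t_-,t_+])$ and $\Sigma_\pm=v^{-1}(t_\pm)$. Gluing along collars, we form the closed manifold
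\[
X=(\Sigma_-\times U_-)\cup(V\times Q)\cup(\Sigma_+\times U_+)\ \subset\ V\times\T^5 .
\]
As a cycle, $X$ is the sum of $\Sigma_-\times\T^5$ and the boundary of $V\times U_+$. This orients $X$ and shows that it is homologous to $\Sigma_-\times\T^5$. Define $\Psi(x,z)=(x,\vartheta(x),z)$. A regular fiber of $\vartheta|_{\Sigma_-}$ is a regular fiber of $f$, so \eqref{eq:pairing} holds.

It remains to construct the metric. Fix a smooth path of metrics $\sigma_t$ on $Q$ with $\sigma_t=\sigma_-$ for $t\le-1$ and $\sigma_t=\sigma_+$ for $t\ge1$. There are universal constants $c_2,C_2>0$ with
\[
R_\rho(\sigma_t)\ge-C_2,\qquad |\partial_t\sigma_t|^2\le C_2,\qquad R_\rho(\sigma_\pm)=R_{\sigma_\pm}\ge c_2 .
\]
Choose $r_1$ with $C_2r_1^{-2}\le\delta/4$. Then choose $\eps$ so small that
\[
C_2|dv|^2\le\delta,\qquad 16\,r_1^2|dv|^2\le c_2 .
\]
This choice depends only on $\delta$ and $N$.

Modify $(g,\mu)$ in the region $\{|v|>2\}$ of $V$ so that, near $\partial V$, the metric is a product and $\mu=d\vol_g$. Let $r_0\in(0,r_1)$. Choose a smooth function $r:\mathbb{R}\to[r_0,r_1]$ with $r=r_1$ on $[-1,1]$, $r=r_0$ outside $[-2,2]$, and $|r'|\le2r_1$. On $V\times Q$ take the metric $g+r(v)^2\sigma_v$ and the measure $\mu\times\rho$. By Lemma \ref{lem:family} and $\dim Q=4$, the weighted scalar curvature is at least
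\[
\begin{cases}
\delta-C_2r_1^{-2}-\frac14C_2|dv|^2\ge\delta/2 &\text{where }|v|\le1,\\[2pt]
\delta+r^{-2}\big(c_2-4(r')^2|dv|^2\big)\ge\delta&\text{where }1\le|v|\le2,\\[2pt]
R_\mu(g)+c_2r_0^{-2}&\text{where }|v|\ge2 .
\end{cases}
\]
On $\Sigma_\pm\times U_\pm$ take the product metric $g|_{\Sigma_\pm}+r_0^2\hat\sigma_\pm$, and $r_0^{-4}$ times its volume measure. These data fit together smoothly. If $r_0$ is small enough, the weighted scalar curvature is positive on all of $X$. By \eqref{eq:conformal}, applied in dimension $n+4$, the manifold $X$ has a metric of positive scalar curvature.
\end{proof}

The only obstruction to positive scalar curvature used in Theorem \ref{thm:B} is the following.

\begin{theorem}[{\cite[Theorem 1.1]{OAI}}]\label{thm:inessential}
Let $X$ be a closed, connected, oriented manifold of dimension at least $2$ with positive scalar curvature. Then the image of $[X]$ in $H_*(B\pi_1(X);\Q)$ is zero.
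\end{theorem}

Equivalently, every map from $X$ to an aspherical complex sends $[X]$ to zero rationally. For maps to a torus of the same dimension, this is due to Schoen--Yau \cite{SY17}; see also \cite{BZ}.

Let $\lambda(g,f)$ denote the lowest eigenvalue of the operator $-4\Delta_g+R_g-\tr_gf^*\Ric_N$.

\begin{corollary}\label{cor:lambda}
Let $M$ be closed, connected and oriented, and let $f:M\to N$ have essential fibers. Then $\lambda(g,f)\le0$ for every metric $g$ on $M$.
\end{corollary}

\begin{proof}
Suppose that $\lambda(g,f)=2\delta>0$. Let $\phi>0$ be a first eigenfunction, and put $\mu=\phi^2d\vol_g$. Then
\[
R_\mu(g)=R_g-4\phi^{-1}\Delta_g\phi=\tr_gf^*\Ric_N+2\delta .
\]
Let $\eps$ be given by Proposition \ref{prop:closing}. Theorem \ref{thm:contract}, applied with $\min\{\delta,\eps\}$, provides a metric $g'$ with $R_\mu(g')\ge\delta$ and an $\eps$-Lipschitz map $f'$ homotopic to $f$. Let $X$ and $\Psi$ be associated with these data.

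By assumption, some class $c$ pulled back from $B\pi_1(M)$ pairs non-trivially with the fiber. By \eqref{eq:pairing}, some component of $X$ represents a non-zero rational homology class in the aspherical complex $B\pi_1(M)\times\T^{k+4}$. This contradicts Theorem \ref{thm:inessential}.
\end{proof}

\begin{remark}
If $f$ is the first component of a map $M\to N\times\T^m$ of non-zero degree, we can take $c$ from $\T^m$. Then $X$ maps to $\T^{n+4}$ with non-zero degree, and only the torus case of Theorem \ref{thm:inessential} is used.
\end{remark}

\section{Proof of Main Theorems}\label{sec:main}

We now treat the equality case in Corollary \ref{cor:lambda} and deduce the results stated in the introduction.

\subsection{Proof of Theorem \ref{thm:B}}
Put $\hat g=e^{2\psi/(n-1)}g$ and $h=\Ric_N$. By \eqref{eq:conformal}, the assumption says that $R_{\hat g}\ge\tr_{\hat g}f^*h$. If this were strict somewhere, then $\lambda(\hat g,f)>0$, contradicting Corollary \ref{cor:lambda}. So equality holds everywhere. Hence $\lambda(\hat g,f)=0$, with constant first eigenfunction.

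By Corollary \ref{cor:lambda}, the pair $(\hat g,f)$ maximizes $\lambda$ among all nearby pairs. The lowest eigenvalue is simple, so it is smooth along any smooth variation $(g_t,f_t)$ of $(\hat g,f)$. Therefore
\[
0=\vol(M,\hat g)\,\frac{d}{dt}\Big|_{t=0}\lambda(g_t,f_t)=\int_M\frac{\partial}{\partial t}\Big|_{t=0}\big(R_{g_t}-\tr_{g_t}f_t^*h\big)\,d\vol_{\hat g}.
\]
Varying the metric gives
\begin{equation}\label{eq:ricci}
\Ric_{\hat g}=f^*h .
\end{equation}
Varying the map shows that $f:(M,\hat g)\to(N,h)$ is harmonic. We now use the Bochner formula \cite{ES}, the identity \eqref{eq:ricci}, and Lemma \ref{lem:killing} with $\eta=0$:
\[
\frac12\Delta|df|^2=|Ddf|^2+|f^*h|^2-\sum_{p,q}\Rm_h\big(df(e_p),df(e_q),df(e_q),df(e_p)\big)\ge|Ddf|^2 .
\]
Integration gives $Ddf=0$. Thus $f$ has constant rank. It is surjective because its fibers are essential, so it is a submersion. Its fibers are connected because $N$ is simply connected.

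The endomorphism $df\circ df^*$ of $f^*TN$ is parallel. It is therefore constant on each fiber and descends to a parallel endomorphism of $TN$. Hence $f$ is a Riemannian submersion onto a parallel metric $g'_N$, and such a metric is obtained from $g_N$ by rescaling the irreducible factors. The vertical and horizontal distributions are parallel. So the horizontal distribution is a flat connection whose parallel transport is isometric. Since $N$ is simply connected, $(M,\hat g)=(N,g_N')\times Z$, where $Z$ is a fiber.

By \eqref{eq:ricci}, the manifold $Z$ is Ricci-flat. By the Cheeger--Gromoll theorem \cite{CG}, its universal cover is the product of $\mathbb{R}^j$ and a compact manifold, and $\pi_1(Z)$ contains $\mathbb{Z}^j$ with finite index. So the rational homology of $\pi_1(M)=\pi_1(Z)$ vanishes above degree $j$. As the fibers are essential, $j=\dim Z$. Thus $Z$ is flat.

For the last assertion, take adjoints with respect to $g$ and $g_N$. If $f$ is 1-Lipschitz, then $df\circ df^*\le\mathrm{id}$. Since $\Ric_N>0$, this gives $\tr_gf^*\Ric_N\le R_N$, with equality only if $df\circ df^*=\mathrm{id}$. So \eqref{eq:B} holds, and its equality case forces $df\circ df^*=\mathrm{id}$. The corresponding endomorphism for $\hat g$ is $e^{-2\psi/(n-1)}\mathrm{id}$, and it is parallel. Hence $\psi$ is constant and $(M,g)=(N,g_N)\times Z$. \qed

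\begin{remark}
Theorem \ref{thm:B} shows that the lowest eigenvalue of $-\frac{4(n-1)}{n-2}\Delta_g+R_g-\tr_gf^*\Ric_N$ is never positive. By H\"older's inequality, the Yamabe constant of \emph{every} metric $g$ on $M$ therefore satisfies
\[
Y(M,[g])\le\big\|\tr_gf^*\Ric_N\big\|_{L^{n/2}(M,g)} .
\]
\end{remark}

\subsection{Proof of Theorem \ref{thm:A}}
Write $k=n-m$ and $\hat g=e^{2\psi/(n-1)}g$.

In case (i) we have $\tr_gf^*\Ric_{S^k}=(k-1)|df|^2\le k(k-1)$, so Theorem \ref{thm:B} applies. Equality in \eqref{eq:B} gives $|df|_g^2=k$. On the other hand, $f$ is a Riemannian submersion from $(M,\hat g)$ onto a round sphere, so $|df|^2_{\hat g}$ is constant. It follows that $\psi$ is constant and that $(M,g)=S^k\times Z$, where the sphere has radius one. The flat manifold $Z$ maps to $\T^m$ with non-zero degree. Thus $b_1(Z)\ge m$, and $Z$ is a flat torus by Bochner's theorem.

For case (ii), given a linear map $L$ with singular values $\sigma_p$, put $\mathcal A(L)=\sum_{p\ne q}\sigma_p\sigma_q$. This is twice the trace norm of $\Lambda^2L$. It is continuous in $L$ and does not increase when $L$ is composed with a linear contraction. We use Llarull's estimate \cite{Llarull} in the following form; see also \cite[Section 3]{Chow}. Let $F$ be a map of non-zero degree from a closed spin manifold $M'$ of even dimension to the unit sphere. Then there is a twisted harmonic spinor $\varphi\ne0$ with
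\[
\int_{M'}4|\nabla\varphi|^2+\big(R_{M'}-\mathcal A(dF)\big)|\varphi|^2\le0 .
\]
By Kato's inequality, the lowest eigenvalue of $-4\Delta+R_{M'}-\mathcal A(dF)$ is not positive.

By \eqref{eq:conformal} and the area assumption,
\begin{equation}\label{eq:area}
R_{\hat g}\ge e^{-2\psi/(n-1)}k(k-1)\ge\mathcal A_{\hat g}(df).
\end{equation}
Suppose that $R_{\hat g}>\mathcal A_{\hat g}(df)$ somewhere. Then the lowest eigenvalue $\delta$ of $-4\Delta_{\hat g}+R_{\hat g}-\mathcal A_{\hat g}(df)$ is positive. It is unchanged under finite coverings and under products with a circle.

Pull back to $(M,\hat g)$ the covering of $\T^m$ given by multiplication by $j$. If $n$ is odd, take in addition the product with a circle of length $j$. We obtain a closed spin manifold $M'$ of even dimension $k+m'$, and a map $(f,p):M'\to S^k\times\T^{m'}$ of non-zero degree with $|dp|\le C/j$. Fix a smooth map $\Xi:S^k\times\T^{m'}\to S^{k+m'}$ of degree one which is 1-Lipschitz in the first variable. It is obtained by iterating the suspension map $S^l\times S^1\to S^{l+1}$ used in \cite{Llarull}. The map $F=\Xi\circ(f,p)$ has non-zero degree, and $\mathcal A(dF)\le\mathcal A_{\hat g}(df)+\delta/2$ for large $j$. This contradicts Llarull's estimate.

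Hence equality holds throughout \eqref{eq:area}. The $k$ largest singular values of $df$ with respect to $g$ then satisfy $\sigma_p\sigma_q=1$ for all $p\ne q$. Since $k\ge3$, they all equal $1$. So $|df|^2=k$, and we are in case (i). \qed

\subsection{Proof of Theorem \ref{thm:C}}
The conclusion becomes weaker as $a$ decreases, so we may assume $a>0$. Put $\gamma=4/a$ and $\gamma_n=\frac{4(n-1)}{n-2}$, so that $\gamma>\gamma_n>4$. It suffices to make the lowest eigenvalue of $-\gamma\Delta_g+R_g$ at least $\Lambda$. Indeed, we can then take $\psi=\frac2a\log\phi$, where $\phi$ is a positive first eigenfunction.

Let $g=e^{4u/(n-2)}g_0$, and write a test function as $\phi=e^{-u}\varphi$. Put $b=\min\{\gamma-\gamma_n,1\}$. The conformal covariance of $-\gamma_n\Delta+R$ gives
\begin{align*}
\int_M\big(\gamma|D\phi|_g^2+R_g\phi^2\big)\,d\vol_g
&=\int_M\Big(\gamma_n|D\varphi|^2+R_{g_0}\varphi^2+(\gamma-\gamma_n)|D\varphi-\varphi Du|^2\Big)\\
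&\ge\int_M\Big(3|D\varphi|^2+\Big(R_{g_0}+\frac b2|Du|^2\Big)\varphi^2\Big),
\end{align*}
where the integrals on the right refer to $g_0$. Fix a Morse function $v$ on $M$, and take
\[
u=\frac tj\big(1+\sin(jv)\big).
\]
For fixed $t>0$, the functions $|Du|^2=t^2\cos^2(jv)|Dv|^2$ converge weak-$*$ in $L^\infty$ to $\frac12t^2|Dv|^2$ as $j\to\infty$. By Rellich's theorem, the lower limit of the lowest eigenvalue of $-3\Delta_{g_0}+R_{g_0}+\frac b2|Du|^2$ is at least the lowest eigenvalue $\lambda_t$ of
\[
-3\Delta_{g_0}+R_{g_0}+\frac b4t^2|Dv|^2 .
\]
Moreover $\lambda_t\to\infty$ as $t\to\infty$. Otherwise, by Rellich's theorem again, normalized eigenfunctions would subconverge in $L^2$ to a non-zero function with $\varphi\,Dv=0$. This is impossible, since $Dv\ne0$ almost everywhere.

Choose $t$ with $\lambda_t>(1+\delta)\Lambda$, and then choose $j$ large. Since $0\le u\le2t/j$, we have $g_0\le g\le(1+\delta)g_0$ and $\int\phi^2\,d\vol_g\le(1+\delta)\int\varphi^2\,d\vol_{g_0}$. Hence the lowest eigenvalue of $-\gamma\Delta_g+R_g$ is at least $\Lambda$. \qed

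\end{document}
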